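\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{defn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{The collapse of random feuilletages beyond the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random feuilletages of Lionni and Marckert are obtained by gluing $D$ continuum random trees, each encoded by Brownian labels on the previous one. They give the Brownian tree for $D=1$ and the Brownian map for $D=2$, and were conjectured to have Hausdorff dimension $2^D$ in general. We show that for every $D\geq3$ the glued metric space is almost surely a single point, and that the discrete feuilletage of size $n$ has diameter at most $n^{2^{-D}-\varepsilon}$ for some $\varepsilon>0$. The dimension is $2^D$ when only the last two trees are glued.
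\end{abstract}

\noindent{\bf A.M.S. Classification. }60D05, 60G18, 05C80.

\section{Introduction}

A continuous function on the circle encodes a tree. The components of the set where the function exceeds a level break apart as the level rises, and the tree is the genealogy of these fragments. A Brownian bridge gives in this way the Continuum Random Tree of Aldous \cite{Al}. Brownian labels on this tree form a second function, hence a second tree. Gluing the second tree along the identifications of the first produces the Brownian map \cite{MM}, which has Hausdorff dimension $4$ \cite{LG07} and is the scaling limit of large random planar maps \cite{LG13,Mi}.

Finding comparable random geometries in higher dimension is a long-standing problem of discrete quantum gravity. Lionni and Marckert \cite{LM} proposed to iterate the construction above, and called the result of $D$ steps the $D$-th \emph{random feuilletage}. They introduced discrete counterparts, proved that their encoding functions converge, and bounded their diameters by a quantity of order $n^{1/2^D}$. They conjectured that the $D$-th feuilletage has Hausdorff dimension $2^D$, but left open whether its distance is non-trivial for $D\geq3$. To our knowledge, neither question has been decided since.

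The purpose of this paper is to answer both in the negative. We begin with the definitions. Let $\T=\R/\mathbb Z$. For a continuous $f:\T\to\R$, set
\[
d^\circ_f(s,t)=f(s)+f(t)-2\max\Big(\min_{[s,t]}f,\ \min_{[t,s]}f\Big),
\]
where $[s,t]$ and $[t,s]$ are the two arcs with ends $s$ and $t$. The quotient of $\T$ by $\{d_f^\circ=0\}$ is a compact $\R$-tree $\mathcal T_f$, which we root at a minimum of $f$. The \emph{fragments} of $f$ at level $y$ are the components of $\{f>y\}$. The two ends of a fragment are the same vertex of $\mathcal T_f$.

\begin{defn}
The iterated height functions $H_1,H_2,\ldots$ are defined as follows. The function $H_1$ is a standard Brownian bridge on $\T$. Given $H_1,\ldots,H_i$, the function $H_{i+1}$ is the continuous centered Gaussian process with $H_{i+1}(0)=0$ such that $H_{i+1}(s)-H_{i+1}(t)$ has variance $d^\circ_{H_i}(s,t)$.
\end{defn}

In \cite{LM}, each function is shifted cyclically so as to start at its minimum, and the shifts are undone at the time of gluing. On the circle this makes no difference.

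\begin{defn}
Let $A\subseteq\{1,\ldots,D-1\}$. A route from $s$ to $t$ with $N$ jumps is a sequence $(s_l,t_l)_{0\leq l\leq N}$ with $s_0=s$ and $t_N=t$, such that for every $l\geq1$ we have $d^\circ_{H_i}(t_{l-1},s_l)=0$ for some $i\in A$. Its length is $\sum_l d^\circ_{H_D}(s_l,t_l)$. Let $d_A(s,t)$ be the infimum of the lengths of the routes from $s$ to $t$, and let $\mathcal M_{D,A}$ be the metric quotient of $(\T,d_A)$.
\end{defn}

The $D$-th feuilletage, with its gluing distance, is $\mathcal M_{D,\{1,\ldots,D-1\}}$. Let $\Delta_N^\circ$ be the supremum over $s,t$ of the least length of a route from $s$ to $t$ with at most $N$ jumps. Our first result is

\begin{thm}\label{T1}
Let $D\geq3$, and suppose that $A$ contains an index $j\leq D-2$. Then $\mathcal M_{D,A}$ is a.s.\ a single point. More precisely, there are $c,C>0$ such that $E[\Delta^\circ_N]\leq CN^{-c}$ for all $N\geq1$.
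\end{thm}

In particular, every pseudo-distance that is bounded by $d^\circ_{H_D}$ and respects the identifications of the feuilletage is zero. The Brownian map escapes the theorem because $H_D$ takes equal values at the two ends of a fragment of $H_{D-1}$. At the ends of a fragment of an earlier function, $H_D$ takes different values, so that gluing them creates a shortcut. We will see that almost every point of a branch of $\mathcal T_{H_D}$ has such shortcuts at infinitely many scales.

One might hope to save the exponent $2^D$ in the discrete model, by correcting the normalization by a logarithmic factor. The next result, proved in Sect.\ \ref{discrete}, rules this out. Let us recall the model of \cite{LM}. Let $\mathbf t_1$ be a uniform rooted plane tree with $n$ edges. Given $\mathbf t_i$, give its edges independent uniform increments in $\{-1,0,1\}$, and label each vertex by the sum of the increments between the root and that vertex. List the corners $c_1,c_2,\ldots$ of $\mathbf t_i$ in cyclic contour order, starting from the first corner of minimal label, and let
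\[
y_l=1+\mathrm{label}(c_l)-\mathrm{label}(c_1).
\]
Then $\mathbf t_{i+1}$ is the plane tree whose non-root vertices, in depth-first order, have heights $y_1,y_2,\ldots$. Its $l$-th non-root vertex is associated with $c_l$, and we let $\pi_i$ map this vertex to the vertex of $\mathbf t_i$ that carries $c_l$. The \emph{discrete feuilletage} $\mathbf R_n[D]$ is the graph obtained from $\mathbf t_D$ by identifying two vertices whenever they have the same image under $\pi_i\circ\cdots\circ\pi_{D-1}$ for some $i<D$. It has $n+D$ vertices.

\begin{thm}\label{T2}
For every $D\geq3$ there is $\varepsilon>0$ such that, with probability tending to $1$ as $n\to\infty$, the diameter of $\mathbf R_n[D]$ is at most $n^{2^{-D}-\varepsilon}$.
\end{thm}

Thus $\mathbf R_n[D]$, with distances divided by $n^{2^{-D}+o(1)}$, converges in probability to a point in the Gromov--Hausdorff sense. We do not determine the true order of the diameter, nor whether a smaller normalization has a non-trivial limit.

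The last result, proved in Sect.\ \ref{dimension}, treats the sets $A$ that Theorem \ref{T1} leaves out. For these the conjectured value is correct.

\begin{thm}\label{T3}
If $D\geq2$ and $A\subseteq\{D-1\}$, then $\mathcal M_{D,A}$ has Hausdorff dimension $2^D$ a.s.
\end{thm}

Our setting resembles that of Haas and Miermont \cite{HM}. They treat a self-similar fragmentation, its genealogical tree and the height function of this tree as a single object. They obtain metric information on the tree by following the fragment that contains a tagged point up to a well-chosen time, after which independence and scaling can be used. Their theorems do not apply here as they stand, since the fragments of $H_i$ are correlated through the earlier functions. What replaces the fragmentation property is an inequality, Lemma \ref{decouple}, according to which disjoint intervals are independent up to a square root, whatever the value of $D$.

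Last, we mention two related phenomena. Fredes and Sep\'ulveda \cite{FS} showed that gluing the boundary of a Brownian disk along an independent tree contracts this boundary to a point. In critical long-range percolation, shortcuts at all scales lower the distance exponent \cite{DS,Ba}. The latter suggested the renormalization of Sect.\ \ref{poly}, where we also use a counting argument familiar from greedy lattice animals \cite{CGGK}.

\section{The iterated height functions}

Throughout, $\alpha=2^{-D}$, and $c,C$ denote positive constants that may depend on $D$ and change from line to line. We write $\osc(f;I)=\sup_If-\inf_If$, and $\|f\|_\beta$ for the $\beta$-H\"older seminorm on $[0,1]$ or on $\T$.

\subsection{Height functions on the line}

It is convenient to work first with a version of the model that is exactly self-similar. For $f$ continuous on an interval and $s\leq t$, let
\[
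d_f(s,t)=d_f(t,s)=f(s)+f(t)-2\min_{[s,t]}f .
\]
Let $X_1$ be a standard Brownian motion on $\R_+$. Given $X_1,\ldots,X_i$, let $X_{i+1}$ be the continuous centered Gaussian process started at $0$ whose increments have variance $d_{X_i}(s,t)$. Equivalently, $X_{i+1}(t)$ is the integral of a white noise along the geodesic from $0$ to $t$ in the tree coded by $X_i$, the intensity of the noise being the length measure.

For $I=[a,a+l]$, define $X^I=(X^I_1,\ldots,X_D^I)$ by
\[
X_i^I(t)=l^{-2^{-i}}\big(X_i(a+lt)-X_i(a)\big),\qquad 0\leq t\leq1 .
\]
A \emph{functional} is a non-negative measurable function $F$ on $C([0,1])^D$. We write $F(I)$ for $F(X^I)$, and simply $F$ when $I=[0,1]$.

\begin{lmm}\label{basic}
(i) The processes $X^I$ and $(X(1-t)-X(1))_{0\leq t\leq1}$ have the same law as $X^{[0,1]}$.

(ii) For $\beta<2^{-i}$, the variables $\|X_i\|_\beta$ and $\|H_i\|_\beta$ have exponential moments of all orders.

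(iii) Let $s<t$ be measurable functions of $X_1,\ldots,X_i$, with $X_i$ not constant on $[s,t]$. Then a.s.,
\[
\min_{[s,t]}X_{i'}<X_{i'}(s)\wedge X_{i'}(t)\qquad\mbox{for every }i'>i .
\]
If $s<t$ are deterministic, this holds for every $i'\geq1$.
\end{lmm}

\begin{proof}
The restriction of $d_f$ to $I$ depends only on the increments of $f$ on $I$. It is homogeneous in $f$ and commutes with time reversal. This gives (i) by induction.

For (ii), the case $i=1$ is classical. Given $X_i$, the increments of $X_{i+1}/\|X_i\|_\beta^{1/2}$ have variance at most $2|s-t|^\beta$. By dyadic chaining, for $\beta'<\beta/2$ the $\beta'$-seminorm of this process has a Gaussian tail with deterministic constants. Hence
\[
E\big[\exp(\lambda\|X_{i+1}\|_{\beta'})\mid X_i\big]\leq C\exp(C\lambda^2\|X_i\|_\beta),
\]
and we conclude by induction. The proof for $H_i$ is the same.

For (iii), the image of $[s,t]$ in the tree coded by $X_i$ is connected and is not a point. It therefore contains a non-trivial geodesic issued from $s$, and one issued from $t$. Along each of them $X_{i+1}$ is a Brownian motion, which goes below its starting value. In particular $X_{i+1}$ is not constant on $[s,t]$, and the argument can be repeated. For deterministic times, the case $i'=1$ is classical.
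\end{proof}

\subsection{A substitute for the fragmentation property}

\begin{lmm}\label{decouple}
Let $I_1,\ldots,I_q$ be compact intervals with disjoint interiors, and $F_1,\ldots,F_q$ functionals. Then
\[
E\Big[\prod_{l=1}^qF_l(I_l)\Big]\leq\prod_{l=1}^qE[F_l^2]^{1/2}.
\]
\end{lmm}

\begin{proof}
We use the following case of Finner's inequality \cite{Fi}. If $G_1,\ldots,G_q\geq0$ are functions of finitely many independent random elements, each of which enters at most two of the $G_l$, then $E[\prod G_l]\leq\prod E[G_l^2]^{1/2}$.

Suppose that the $F_l$ depend only on the first $i+1$ coordinates, and condition on $X_1,\ldots,X_i$. Let $\mathcal S_l$ be the image of $I_l$ in the tree coded by $X_i$. The increments of $X_{i+1}$ on $I_l$ depend only on the white noise on $\mathcal S_l$.

Consider a vertex that lies in three of the $\mathcal S_l$ and is not the image of an end of one of the intervals. It has three distinct preimages, and the middle one is a local minimum of $X_i$. A function has at most countably many local minimum values, and each level of the tree has zero length. So almost every vertex lies in at most two of the $\mathcal S_l$.

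Now partition the tree according to the set of $l$ for which a vertex belongs to $\mathcal S_l$. The noises on the parts are independent, so Finner's inequality gives
\[
E\Big[\prod_l F_l(I_l)\,\Big|\,X_1,\ldots,X_i\Big]\leq\prod_l E\big[F_l(I_l)^2\mid X_1,\ldots,X_i\big]^{1/2}.
\]
The $l$-th factor on the right is of the form $F'_l(I_l)$, where $F'_l$ depends on the first $i$ coordinates only and $E[F_l'^2]=E[F_l^2]$. We iterate down to functionals of $X_1$, for which the intervals are independent.
\end{proof}

A \emph{cell} of generation $k$ is an interval $[l2^{-k},(l+1)2^{-k}]\subseteq[0,1]$ with $l$ an integer. A \emph{family} is a finite non-empty set of cells that contains the parent of each of its elements other than $[0,1]$. There are at most $4^a$ families with $a$ elements. For a family $\mathcal A$, let $\mathcal A_k$ be the set of its cells of generation $k$.

\begin{lmm}\label{animal}
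Let $F$ be a functional with $E[e^{2F}]\leq2$. For each $k$ there is a random variable $\zeta_k\geq0$, with $P(\zeta_k>x)\leq e^{-x}$ for all $x\geq0$, such that every family $\mathcal A$ satisfies
\[
\sum_{I\in\mathcal A_k}F(I)\leq3\,\#\mathcal A+\zeta_k .
\]
\end{lmm}

\begin{proof}
If $\#\mathcal A=a$, Lemma \ref{decouple} shows that the sum exceeds $3a+x$ with probability at most $2^{a/2}e^{-3a-x}$. It remains to note that $\sum_{a\geq1}(4\sqrt2e^{-3})^a<1$.
\end{proof}

\subsection{Tagged fragments and shortcuts}\label{short}

From now until the end of Sect.\ \ref{collapse}, we fix $j\leq D-2$ and write
\[
Z=X_D,\qquad h=X_{D-1},\qquad\mathcal H=\sigma(X_1,\ldots,X_{D-1}).
\]

Let $J$ be a deterministic compact interval, and tag its midpoint. Let $y$ be the larger of the minima of $X_j$ on the two halves of $J$. By Lemma \ref{basic} (iii), $X_j$ exceeds $y$ at the midpoint. Let $(u_J,v_J)\subseteq J$ be the fragment of $X_j$ at level $y$ that contains the midpoint, so that $d_{X_j}(u_J,v_J)=0$. Let $w_J$ be the last time at which $h$ attains its minimum on $[u_J,v_J]$, and set
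\[
\sigma_J=\big(h(v_J)-h(w_J)\big)^{1/2},\qquad\xi_J=Z(v_J)-Z(w_J).
\]
Since $j<D-1$, Lemma \ref{basic} (iii) gives $\sigma_J>0$ a.s. This is the only place where the hypothesis on $j$ is used. Note that $\sigma_J/|J|^\alpha$ is a functional of $X^J$.

Given $\mathcal H$, the variable $\xi_J$ is centered Gaussian with variance $\sigma_J^2$. Its covariance with $Z(t)-Z(w_J)$ is
\[
\tfrac12\big(d_h(t,w_J)+d_h(w_J,v_J)-d_h(t,v_J)\big).
\]
It follows that its covariance with $Z(t)$ is $\sigma_J^2\phi_J(t)$, where
\[
\phi_J(t)=0\quad(t\leq w_J),\qquad
\phi_J(t)=\sigma_J^{-2}\Big(\min_{[t,v_J]}h-h(w_J)\Big)\quad(w_J\leq t\leq v_J).
\]
We have $0\leq\phi_J\leq1$ and $\phi_J(v_J)=1$. Define
\[
Z_J=Z-\xi_J\phi_J\ \mbox{ on }[0,v_J],\qquad\mathcal G_J=\mathcal H\vee\sigma(Z_J).
\]
Given $\mathcal G_J$, the variable $\xi_J$ is still centered Gaussian with variance $\sigma_J^2$. Moreover $Z_J=Z$ on $[0,w_J]$. So if $J'$ lies to the left of $J$, then $\mathcal G_{J'}\subseteq\mathcal G_J$ and $\xi_{J'}$ is $\mathcal G_J$-measurable.

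Fix $K\geq1$ and $L\geq2$. For $s\leq\inf J$, say that $J$ is \emph{open from $s$} if
\[
\sigma_J\geq K^{-1}|J|^\alpha\qquad\mbox{and}\qquad\osc(Z_J;[s,v_J])\leq K|J|^\alpha .
\]
For deterministic $s$, this event is in $\mathcal G_J$. Since $|\xi_J|\leq\osc(Z;J)$, the second condition holds as soon as
\begin{equation}\label{suff}
2\osc(Z;[s,\sup J])\leq K|J|^\alpha .
\end{equation}
Say that $J$ \emph{drops} if $\xi_J\leq-LK|J|^\alpha$.

\begin{lmm}\label{shortcut}
Suppose that $J$ is open from $s$ and drops. Let $r=K|J|^\alpha$, and let $s^*$ be the first time at which $Z$ attains its minimum on $[s,v_J]$. Then
\[
Z(v_J)\leq\min_{[s,\inf J]}Z-(L-1)r
\qquad\mbox{and}\qquad
d_Z(s,u_J)+d_Z(v_J,s^*)\leq3r .
\]
\end{lmm}

\begin{proof}
For $t\in[s,w_J]$ we have $Z(v_J)=Z_J(v_J)+\xi_J\leq Z(t)+r-Lr$, which is the first bound. The oscillation of $Z$ on $[s,w_J]$ is at most $r$, so $d_Z(s,u_J)\leq2r$. Finally, since $\xi_J<0$, every $t\in[s,v_J]$ satisfies
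\[
Z(t)\geq Z_J(t)+\xi_J\geq Z(v_J)-r .
\]
Hence $d_Z(v_J,s^*)=Z(v_J)-Z(s^*)\leq r$.
\end{proof}

\begin{lmm}\label{trials}
There is $p=p(K,L)>0$ with the following property. Let $J_1,\ldots,J_q$ be deterministic intervals with disjoint interiors, listed from left to right. For each $l$, let $O_l\in\mathcal G_{J_l}$ be an event on which $\sigma_{J_l}\geq K^{-1}|J_l|^\alpha$. Let $U$ be the number of $l$ such that $O_l$ occurs, and $V$ the number of those for which $J_l$ also drops. Then
\[
E\big[\exp(pU/2-V)\mid\mathcal G_{J_1}\big]\leq1 .
\]
\end{lmm}

\begin{proof}
Let $p$ be the probability that a standard Gaussian variable is at most $-LK^2$. On $O_l$, the interval $J_l$ drops with probability at least $p$ given $\mathcal G_{J_l}$. So the $l$-th factor of the exponential has conditional mean at most $e^{p/2}(1-(1-e^{-1})p)\leq1$ on $O_l$, and equals $1$ off $O_l$. The previous factors are $\mathcal G_{J_l}$-measurable.
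\end{proof}

\section{Collapse of the glued tree}\label{collapse}

We define routes in $[0,1]$ as in the introduction, with lengths measured by $d_Z$ and with jumps between points at $d_{X_j}$-distance $0$. Let $d_N(s,t)$ be the least length of a route from $s$ to $t$ with at most $N$ jumps, and let $\Delta_N=\sup_{s,t}d_N(s,t)$. By compactness, $d_N$ is lower semi-continuous in $(X,s,t)$, so these quantities are measurable.

The proof of Theorem \ref{T1} has three parts. We first show that $\Delta_N\to0$, with no rate. We then count the cells met by a branch of the tree. Together these two facts start a renormalization, which yields a polynomial rate.

\subsection{A first bound}

\begin{prp}\label{first}
Almost surely, $\Delta_N\to0$ as $N\to\infty$.
\end{prp}

\begin{proof}
Let $d_\infty=\lim_Nd_N$. This is a pseudo-distance bounded by $d_Z$.

\medskip\noindent\textbf{First step: open intervals near every point.} Let $n\geq2$ and $b\in2^{-n}\mathbb Z\cap(0,1]$. Consider the intervals
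\[
J_i=[b+2^{-i},b+2^{1-i}]\quad(1\leq i\leq n),\qquad J_{n+1}=[b-2^{-n},b+2^{-n}],
\]
which have disjoint interiors. Put $o_i=\osc(Z;J_i)/|J_i|^\alpha$. By Lemmas \ref{basic} (ii) and \ref{decouple}, there is $C$ such that $\sum_io_i\leq Cn$ with probability at least $1-4^{-n}$. On this event, summing a geometric series gives
\[
\sum_{i=1}^n2^{i\alpha}\osc(Z;[b-2^{-n},\sup J_i])\leq
\sum_{i=1}^n2^{i\alpha}\sum_{l=i}^{n+1}|J_l|^\alpha o_l\leq C'n .
\]
So if $K$ is large, (\ref{suff}) with $s=b-2^{-n}$ fails for at most $n/8$ indices $i$.

By Lemma \ref{decouple} again, the probability that $\sigma_{J_i}<K^{-1}|J_i|^\alpha$ for more than $n/8$ indices $i\leq n$ is at most
\[
2^nP(\sigma_{[0,1]}<K^{-1})^{n/16}.
\]
This is at most $4^{-n}$ if $K$ is large. Fix such a $K$. A union bound over $b$ and the Borel--Cantelli lemma show that a.s., for all large $n$ and every $b$, at least $n/4$ of the intervals $J_i$ with $n/2<i\leq n$ are open from $b-2^{-n}$.

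\medskip\noindent\textbf{Second step: shortcuts along a branch.} Fix $s\in[0,1)$, and for $y\geq0$ let
\[
\tau_y=\inf\{t\geq s:Z(t)=Z(s)-y\}.
\]
For $y>0$, this is the right end of the fragment of $Z$ at level $Z(s)-y$ that contains $s$. We claim that for each fixed $y>0$, a.s.\ on $\{\tau_y<1\}$,
\begin{equation}\label{deriv}
\liminf_{y'\downarrow y}\frac{d_\infty(\tau_y,\tau_{y'})}{y'-y}=0 .
\end{equation}

Fix $L\geq2$. The event $B_b=\{b-2^{-n}<\tau_y\leq b\}$ depends only on the restriction of $Z$ to $[0,b]$, so it belongs to $\mathcal G_{J_n}$. Apply Lemma \ref{trials} to the intervals $J_i$ with $n/2<i\leq n$, of which $J_n$ is the leftmost. The probability that $B_b$ occurs, that at least $n/4$ of these intervals are open from $b-2^{-n}$, and that none of the open ones drops, is at most $P(B_b)e^{-pn/8}$. The events $B_b$ are disjoint, so these bounds are summable over $b$ and $n$.

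Hence, a.s.\ on $\{\tau_y<1\}$, for all large $n$ there is an interval $J\subseteq[\tau_y,\tau_y+2^{2-n/2}]$ that is open from $\tau_y$ and drops. It lies in $[0,1]$ when $n$ is large. Apply Lemma \ref{shortcut} to $J$, starting from $\tau_y$. The time $s^*$ is of the form $\tau_{y'}$ with $y'-y\geq(L-1)r$. The route that jumps from $u_J$ to $v_J$ gives $d_\infty(\tau_y,\tau_{y'})\leq3r$. As $n\to\infty$ we have $y'\to y$ by continuity of $Z$. So the left side of (\ref{deriv}) is at most $3/(L-1)$, and $L$ is arbitrary.

\medskip\noindent\textbf{Third step: integration.} Since $d_Z(\tau_y,\tau_{y'})=|y-y'|$, the function $g(y)=d_\infty(s,\tau_y)$ is Lipschitz on $[0,Z(s)-\min_{[s,1]}Z]$. By (\ref{deriv}) and Fubini's theorem, a.s.\ its derivative vanishes almost everywhere. Therefore $g=0$.

It follows that for fixed $s<t$, the point $s$ is at $d_\infty$-distance $0$ from the first minimum of $Z$ on $[s,t]$. By time reversal, $t$ is at $d_\infty$-distance $0$ from the last one. These two minima are at $d_Z$-distance $0$, so $d_\infty(s,t)=0$. This holds a.s.\ for all rational $s,t$. Finally,
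\[
|d_N(s,t)-d_N(s',t')|\leq d_Z(s,s')+d_Z(t,t'),
\]
so the $d_N$ are equicontinuous and converge to $0$ uniformly.
\end{proof}

\subsection{The cells met by a branch}

For $0\leq s\leq t\leq1$, define
\[
\Lambda(s,t)=\Big\{x\in[s,t]:Z(x)=\min_{[s,x]}Z\Big\},\qquad
\Lambda^-(s,t)=\Big\{x\in[s,t]:Z(x)=\min_{[x,t]}Z\Big\}.
\]
Their union $\Gamma(s,t)=\Gamma(t,s)$ is mapped onto the geodesic between $s$ and $t$ in the tree coded by $Z$. For a non-empty $\Gamma\subseteq[0,1]$, let $a_m(\Gamma)$ be the number of cells of generation at most $m$ that meet $\Gamma$. These cells form a family.

\begin{prp}\label{branch}
There are constants $c,C$ and a random variable $R\geq0$ with $E[e^{cR}]<\infty$ such that, for all $m\geq0$ and $s,t\in[0,1]$,
\[
a_m(\Gamma(s,t))\leq C2^{m\alpha}d_Z(s,t)+2^{m\alpha/2}R .
\]
\end{prp}

\begin{proof}
By time reversal, it suffices to prove the bound for $a_m=a_m(\Lambda(s,t))$, with $d_Z(s,t)$ replaced by $\ell=Z(s)-\min_{[s,t]}Z$.

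Choose $\lambda>12$ such that $(1-12/\lambda)^{-1}\leq2^{\alpha/2}$. Call a cell $I$ \emph{wild} if
\[
\sigma_I<K^{-1}|I|^\alpha\qquad\mbox{or}\qquad\osc(Z;I)>K|I|^\alpha/4 .
\]
Take $K$ so large that Lemma \ref{animal} applies to $\lambda$ times the indicator of being wild, and let $\zeta_k$ be the resulting variables. Take $L=2$. Write $I^+$ for the next cell to the right of $I$ in the same generation. If neither $I$ nor $I^+$ is wild, then $I^+$ is open from $\inf I$, by (\ref{suff}).

Fix $k$ and a point $b\in2^{-k}\mathbb Z\cap[0,1)$. Call a cell $I\subseteq[b,1]$ of generation $k$ a \emph{$b$-trial} if $I$ meets $\Lambda(b,1)$ and $I^+$ exists and is open from $\inf I$. This event belongs to $\mathcal G_{I^+}$. Call the trial \emph{successful} if $I^+$ drops. There are at most $8^k$ ways to choose $b$ and a run of consecutive cells. So Lemma \ref{trials} provides a variable $\zeta'_k\geq0$, with $P(\zeta'_k>x)\leq e^{-x}$, such that for every $b$ and every run,
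\begin{equation}\label{count}
\#\{b\mbox{-trials}\}\leq\frac2p\big(\#\{\mbox{successful $b$-trials}\}+3k+\zeta'_k\big).
\end{equation}

Now take $s\leq t$, and let $b$ be the least point of $2^{-k}\mathbb Z$ with $b\geq s$. With $a_{-1}=0$, there are $a_k-a_{k-1}$ cells of generation $k$ that meet $\Lambda(s,t)$. All but at most three of them satisfy $I\cup I^+\subseteq[b,t]$. Call those that do $I_1,\ldots,I_q$, from left to right. From the first point of $\Lambda(s,t)\cap I_1$ onwards, the running minima of $Z$ started at $s$ and at $b$ coincide. So in the run from $I_1$ to $I_q$, the cells that meet $\Lambda(b,1)$ are exactly $I_1,\ldots,I_q$.

If $I$ is a successful trial in this run, the running minimum equals $\min_IZ$ at time $\sup I$. By Lemma \ref{shortcut}, it then decreases by at least $2^{-k\alpha}$ during $I^+$. Hence the run contains at most $2^{k\alpha}\ell$ successful trials.

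If $I_l$ is not a trial, then $I_l$ or $I_l^+$ is wild. Take the cells of generation at most $k$ that meet $\Lambda(s,t)$, together with their right neighbors. They form a family with at most $2a_k$ elements. By Lemma \ref{animal}, at most $2(6a_k+\zeta_k)/\lambda$ of the $I_l$ fail to be trials. Combining this with (\ref{count}),
\[
a_k-a_{k-1}\leq3+\frac2p\big(2^{k\alpha}\ell+3k+\zeta'_k\big)+\frac{12}\lambda a_k+\frac2\lambda\zeta_k .
\]
By the choice of $\lambda$, this implies
\[
a_k\leq2^{\alpha/2}a_{k-1}+C\big(2^{k\alpha}\ell+k+1+\zeta_k+\zeta_k'\big).
\]
Iterating gives the desired bound, with
\[
R=C\sum_{k\geq0}2^{-k\alpha/2}(k+1+\zeta_k+\zeta'_k).
\]
The weights are summable, so $R$ has a finite exponential moment by convexity.
\end{proof}

\subsection{Polynomial bound}\label{poly}

Let $G_k$ be the graph whose vertices are the cells of generation $k$. Two cells are adjacent if they contain points $s$ and $t$, respectively, with $d_Z(s,t)=0$ or $d_{X_j}(s,t)=0$. In particular, cells that share an end are adjacent. For a path $\gamma$ in $G_k$, let $\|\gamma\|$ be the size of the smallest family that contains its cells. Define the functionals
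\[
W_k=\max_{I,I'}\ \min_{\gamma\ \mathrm{from}\ I\ \mathrm{to}\ I'}\|\gamma\|,\qquad\omega_k=2^{-k\alpha}W_k .
\]
We count ancestors as well as the cells of the path because this is the quantity that appears in Lemma \ref{animal}.

\begin{lmm}\label{small}
For every $\lambda>0$, we have $E[e^{\lambda\omega_m}]\to1$ as $m\to\infty$.
\end{lmm}

\begin{proof}
The two ends of a gap of $\Lambda(s,t)$ are at $d_Z$-distance $0$, and the same holds for $\Lambda^-(s,t)$. The two sets intersect. So the cells of generation $m$ that meet $\Gamma(s,t)$ form a connected subset of $G_m$. The same is then true of the cells that meet $\bigcup_l\Gamma(s_l,t_l)$, for any route $(s_l,t_l)$. Applying Proposition \ref{branch} to routes between midpoints of cells, we get
\[
\omega_m\leq C\Delta_N+(N+1)2^{-m\alpha/2}R\qquad\mbox{for all }N\geq0 .
\]
By Proposition \ref{first}, $\omega_m\to0$ a.s. Now take $N=0$ and use $\Delta_0\leq2\osc(Z;[0,1])$. Lemma \ref{basic} (ii) and the Cauchy--Schwarz inequality show that $E[e^{2\lambda\omega_m}]$ is bounded for large $m$. The result follows by uniform integrability.
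\end{proof}

\begin{prp}\label{rate}
There are $c,C>0$ such that $E[\Delta_N]\leq CN^{-c}$ for all $N\geq1$.
\end{prp}

\begin{proof}
Fix $m$ such that $m\alpha\geq2$ and $E[e^{32\omega_m}]\leq2$. Let $\zeta_k$ be given by Lemma \ref{animal} for $F=16\omega_m$. We claim that
\begin{equation}\label{renorm}
W_{k+m}\leq2^{m\alpha-1}W_k\qquad\mbox{on }\{\zeta_k\leq k\}.
\end{equation}

Take two cells of generation $k+m$. Join their ancestors of generation $k$ by a self-avoiding path $\gamma=(I_1,\ldots,I_q)$ with $\|\gamma\|\leq W_k$. For each $l<q$, choose points of $I_l$ and $I_{l+1}$ that witness their adjacency. Then choose cells of generation $k+m$, inside $I_l$ and $I_{l+1}$ respectively, that contain these points. These two cells are adjacent in $G_{k+m}$.

Each $I_l$ now contains an entrance cell and an exit cell. The subgraph of $G_{k+m}$ induced on the cells inside $I_l$ is the graph $G_m$ built from $X^{I_l}$. So the entrance can be joined to the exit at the cost of adding at most $W_m(I_l)$ cells to the family. Since $\|\gamma\|\geq k$, the resulting path $\gamma'$ satisfies
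\[
\|\gamma'\|\leq\|\gamma\|+2^{m\alpha}\sum_{l=1}^q\omega_m(I_l)
\leq\|\gamma\|+2^{m\alpha}\,\frac{3\|\gamma\|+k}{16}\leq2^{m\alpha-1}\|\gamma\| .
\]
This proves (\ref{renorm}).

Let $k_0$ be a positive multiple of $m$, and put $k=4mk_0$. With probability at least $1-2e^{-k_0}$, we have $\zeta_{k'}\leq k'$ for all $k'\geq k_0$. On this event, (\ref{renorm}) and the trivial bound $W_{k_0}\leq2^{k_0+1}$ give
\[
W_k\leq2^{k_0+1}2^{(k-k_0)(\alpha-1/m)}\leq2^{k\alpha-3k_0+1}.
\]
Let $\beta=\alpha-1/(4m)$. Each cell of generation $k$ has $d_Z$-diameter at most $2\|Z\|_\beta2^{-k\alpha+k_0}$. A self-avoiding path in $G_k$ yields a route with at most $2^k$ jumps. So on the event above,
\[
\Delta_{2^k}\leq4\|Z\|_\beta2^{-2k_0}.
\]
In any case $\Delta_{2^k}\leq2\|Z\|_\beta$. By the Cauchy--Schwarz inequality, $E[\Delta_{2^k}]\leq Ce^{-k_0/2}$. This holds for every positive multiple $k$ of $4m^2$, and $\Delta_N$ is non-increasing in $N$.
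\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For each $i$, choose measurably a point $m_i\in\T$ at which $H_i$ is minimal. Let $I$ be a closed arc of length at most $1/2$, and define $H^I$ in the same way as $X^I$. On $I\times I$ we always have $d^\circ_{H_i}\leq d_{H_i}$, and there is equality if $m_i\notin I$. We claim that for every functional $F$,
\begin{equation}\label{dom}
E\big[F(H^I);\ m_1,\ldots,m_{D-1}\notin I\big]\leq\sqrt2\,E[F].
\end{equation}

Indeed, on $\{m_{D-1}\notin I\}$, the conditional law of $H_D^I$ given $H_1,\ldots,H_{D-1}$ is given by the same kernel as on the line. Integrate out $H_D^I$ with this kernel, and then drop the condition $m_{D-1}\notin I$. Repeat for $H_{D-1}^I,\ldots,H_2^I$. Finally, the increments of a Brownian bridge on an arc of length $l$ have density at most $(1-l)^{-1/2}$ with respect to those of a Brownian motion. This gives (\ref{dom}).

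Cut $\T$ into $M\geq2$ equal arcs. At most $2D$ of them contain one of $m_1,\ldots,m_{D-1}$, and each of these has $d^\circ_{H_D}$-diameter at most $2\|H_D\|_{\alpha/2}M^{-\alpha/2}$. Any two points of another arc $I$ are joined by a route with at most $N$ jumps and length at most $\Delta_N(H^I)$. We can join any two points of $\T$ by crossing each arc at most once. By (\ref{dom}) and Proposition \ref{rate},
\[
E[\Delta^\circ_{MN}]\leq CMN^{-c}+CM^{-\alpha/2}.
\]
Taking $M=\lceil N^{c/2}\rceil+1$ gives the announced bound, with a smaller constant $c$. Since $d_A\leq\Delta^\circ_N$ for every $N$, we conclude that $d_A=0$ a.s. \hfill$\square$

\section{The discrete feuilletages}\label{discrete}

In this section, ``with high probability'' means with probability tending to $1$ as $n\to\infty$. A quantity is \emph{small} if, for some $c>0$, it is at most $n^{-c}$ with high probability.

\subsection{Coupling with the height functions}

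The tree $\mathbf t_i$ has $n_i=2^{i-1}n$ edges. Parametrize its contour by $\T$ at constant speed, the root corner being visited at a time $\theta_i$. The time $\theta_1$ is chosen in the proof of the next lemma, and $\theta_{i+1}$ is the time of the corner $c_1$ of $\mathbf t_i$.

The $l$-th non-root vertex of $\mathbf t_{i+1}$ is first visited after $2l-y_l$ steps of the contour. The corner $c_l$ is visited at time $\theta_{i+1}+(l-1)/n_{i+1}$. Hence
\begin{equation}\label{shift}
\begin{array}{c}\mbox{the vertex associated with $c_l$ is first visited}\\
\mbox{within time $y_l/n$ of the visit to $c_l$.}\end{array}
\end{equation}

Let $\kappa_1=\sqrt{2n}$ and $\kappa_{i+1}=\sqrt{2\kappa_i/3}$, so that $\kappa_i$ is of order $n^{2^{-i}}$. Let $C_i:\T\to\R$ be the linearly interpolated contour function of $\mathbf t_i$, divided by $\kappa_i$. The distance in $\mathbf t_i$ between the vertices visited at times $s$ and $t$ is $\kappa_id^\circ_{C_i}(s,t)$.

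\begin{lmm}\label{coupling}
For each $n$, the trees and the height functions can be coupled so that $\osc(C_i-H_i;\T)$ is small for every $i\leq D$.
\end{lmm}

\begin{proof}
Take a uniform path of $2n+1$ steps $\pm1$ from $0$ to $-1$. Shift it cyclically at its first minimum and delete the last step. The result is the contour of a uniform plane tree, and we let $\theta_1$ be the rescaled time of the shift. By the Koml\'os--Major--Tusn\'ady coupling for bridges \cite[Sect.\ 6]{LT}, the rescaled path can be coupled with $H_1$ so that their uniform distance is at most $n^{-1/3}$ with high probability. This settles the case $i=1$.

For the induction we use Yurinskii's coupling \cite[Ch.\ 10]{Po}. Let $S$ be a sum of independent centered vectors of $\R^M$ whose norms have third moments summing to $\mu$. Let $\delta>0$ and $B=\mu M\delta^{-3}$. Then $S$ can be coupled with a centered Gaussian vector $S'$ of the same covariance so that
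\[
P(|S-S'|>3\delta)\leq CB(1+|\log B|/M).
\]

Suppose the coupling is built up to index $i$, and condition on it. Let $\beta=2^{-i-1}$. With high probability, $\osc(C_i-H_i;\T)\leq n^{-c}$ and $\|H_i\|_\beta\leq\log n$, and we work on this event. Let $Y(t)$ be the label of the last corner of $\mathbf t_i$ visited up to time $t$, divided by $\kappa_{i+1}$. Put
\[
S=\big(Y(l/M)-Y(0)\big)_{1\leq l\leq M}.
\]
This is a sum of independent centered vectors, one for each edge. At most $CM\kappa_i\log n$ of them are not identically zero, and each has norm at most $\sqrt M/\kappa_{i+1}$. So
\[
\mu\leq CM^{5/2}\kappa_{i+1}^{-1}\log n .
\]

The covariance matrix $\Sigma$ of $S$ differs entrywise by at most $C(n^{-c}+\kappa_i^{-1})$ from the covariance matrix $\Sigma'$ of $(H_{i+1}(l/M))_{1\leq l\leq M}$. Gaussian vectors with these covariances can be obtained by applying $\Sigma^{1/2}$ and $\Sigma'^{1/2}$ to the same standard vector, and
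\[
\|\Sigma^{1/2}-\Sigma'^{1/2}\|\leq\|\Sigma-\Sigma'\|^{1/2}
\]
in operator norm. Take $M=\lfloor n^{c'}\rfloor$ with $c'>0$ sufficiently small. We obtain a coupling in which $Y-Y(0)-H_{i+1}$ is uniformly small at the points $l/M$. We extend it by sampling the labels and $H_{i+1}$ from their conditional laws. Both sequences then have the correct marginal laws.

Between consecutive points $l/M$, the oscillation of $H_{i+1}$ is uniformly small by Lemma \ref{basic} (ii). Two vertices visited during such an interval are at distance at most
\[
C\kappa_i(M^{-\beta}\log n+n^{-c})+2 .
\]
By Hoeffding's inequality and a union bound, with high probability any two vertices at distance $d$ have labels that differ by at most $C\sqrt{d\log n}$. So the oscillation of $Y$ between consecutive points is uniformly small too. Hence $\osc(Y-H_{i+1};\T)$ is small. In particular, $\mathbf t_{i+1}$ has height at most $\sqrt n$ with high probability.

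Finally, consecutive values $y_l$ differ by at most $1$, also cyclically. So between the first visits to two consecutive non-root vertices, the contour of $\mathbf t_{i+1}$ stays within $3$ of the height of the first one. By (\ref{shift}), for every $t$ there is $t'$ with $|t-t'|\leq Cn^{-1/2}$ and
\[
|C_{i+1}(t)-Y(t')+\min Y|\leq4/\kappa_{i+1}.
\]
The H\"older continuity of $H_{i+1}$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We use Theorem \ref{T1} with $A=\{1\}$, and reproduce its routes in $\mathbf R_n[D]$. Choose $c_0\in(0,1/3)$ such that, with high probability, all the oscillations in Lemma \ref{coupling} are at most $\delta=n^{-c_0}$. Choose $k$ such that $2^k\leq n^{c_0/4}<2^{k+1}$, and cut $\T$ into $2^k$ equal arcs.

We first check that, with high probability, the minima of $H_1$ on these arcs differ pairwise by more than $2\delta$. Two of the arcs lie in a common arc of length $1-2^{-k}$. There, the increments of $H_1$ have density at most $2^{k/2}$ with respect to those of a Brownian motion. For a Brownian motion, the minimum on the later arc, measured from its starting value, is independent of the past and has density at most $C2^{k/2}$. So the probability that some pair fails is at most $C2^{3k}\delta$, which tends to $0$.

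Suppose now that $d^\circ_{H_1}(s,t)=0$. We claim that $\mathbf t_1$ has a vertex with corners visited within time $C2^{-k}$ of $s$ and of $t$. This is clear if $s$ and $t$ lie in equal or neighboring arcs. Otherwise, let $I\ni s$ and $I'\ni t$ be their arcs. On one of the two sides between $I$ and $I'$, every arc has a larger minimum of $H_1$ than both $I$ and $I'$. By the separation of the minima, the same is true for $C_1$. Let $y$ be the minimum of $C_1$ on that side. Starting from that side, the function $C_1$ first goes down to $y$ at some $s'\in I$ in one direction and at some $t'\in I'$ in the other. Then $d^\circ_{C_1}(s',t')=0$. Moving $s'$ and $t'$ by at most one step of the contour gives the two corners.

Each of these corners is associated with a vertex of $\mathbf t_2$. The first corner of that vertex is associated with a vertex of $\mathbf t_3$, and so on. We end with two vertices of $\mathbf t_D$ that have the same image under $\pi_1\circ\cdots\circ\pi_{D-1}$, and are thus identified in $\mathbf R_n[D]$. By (\ref{shift}) and the bound $\sqrt n$ on the heights, they are visited within time $C2^{-k}$ of $s$ and of $t$.

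So every jump of a route can be reproduced in $\mathbf R_n[D]$ after moving its ends by at most $C2^{-k}$. Moreover $|d^\circ_{C_D}-d^\circ_{H_D}|\leq2\delta$. It follows that with high probability, for every $N\geq1$,
\[
\kappa_D^{-1}\operatorname{diam}\mathbf R_n[D]\leq
\Delta_N^\circ+CN\big(\|H_D\|_{\alpha/2}\,2^{-k\alpha/2}+\delta+\kappa_D^{-1}\big).
\]
Take $N=\lfloor2^{k\alpha/4}\rfloor$. The second term is then small, and so is the first by Theorem \ref{T1} and Markov's inequality. Since $\kappa_D$ is of order $n^{2^{-D}}$, the theorem follows. \hfill$\square$

\section{Hausdorff dimension when two trees are glued}\label{dimension}

We now prove Theorem \ref{T3}, so let $A\subseteq\{D-1\}$.

\subsection{Upper bound}

We have $d_A\leq d^\circ_{H_D}$. By Lemma \ref{basic} (ii), the projection from $\T$ onto $\mathcal M_{D,A}$ is H\"older-continuous of every order less than $\alpha$. Hence the dimension is at most $1/\alpha=2^D$.

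\subsection{Lower bound}

We use the cactus bound for the Brownian map, see \cite{CLM}, whose proof we recall. The function $H_D$ is a Brownian motion indexed by $\mathcal T_{H_{D-1}}$, and we view it as a continuous function on this tree. Let $[[s,t]]$ be the geodesic of $\mathcal T_{H_{D-1}}$ between the images of $s$ and $t$, and put
\[
\rho(s,t)=H_D(s)+H_D(t)-2\min_{[[s,t]]}H_D .
\]
This is a pseudo-distance, because $[[s,t]]\subseteq[[s,x]]\cup[[x,t]]$ for every $x$. It vanishes when $d^\circ_{H_{D-1}}(s,t)=0$. It is bounded by $d^\circ_{H_D}$, because the image of either arc between $s$ and $t$ contains $[[s,t]]$. Therefore $d_A\geq\rho$.

Tag a point $t\in\T$. We claim that for every $i$ and every $\gamma>2^{-i}$, a.s.\ for all sufficiently small $\delta$,
\begin{equation}\label{dip}
\max\Big(\min_{[t-\delta,t]}H_i,\ \min_{[t,t+\delta]}H_i\Big)\leq H_i(t)-\delta^\gamma .
\end{equation}
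In other words, the fragment containing $t$ at level $H_i(t)-\delta^\gamma$ lies within $\delta$ of $t$.

For a Brownian motion $B$ started at $0$ and $\gamma'>1/2$, we have $\min_{[0,y]}B\leq-y^{\gamma'}$ for all sufficiently small $y$, by the reflection principle and the Borel--Cantelli lemma. This gives (\ref{dip}) for $i=1$. Suppose it holds for $i$. Then the ancestors of $t$ in $\mathcal T_{H_i}$ within distance $\delta^\gamma$ of $t$ are all visited in both $[t-\delta,t]$ and $[t,t+\delta]$. Along the ancestral line of $t$, the function $H_{i+1}$ is a Brownian motion. So one of these ancestors has a label at most $H_{i+1}(t)-\delta^{\gamma\gamma'}$, and the claim follows for $i+1$.

Now apply (\ref{dip}) with $i=D-1$. If $s$ is at distance more than $\delta$ from $t$ on $\T$, then $[[s,t]]$ contains all the ancestors of $t$ within distance $\delta^\gamma$. By the argument just given, $\rho(s,t)\geq\delta^{\gamma\gamma'}$. So the open $d_A$-ball of radius $\delta^{\gamma\gamma'}$ around $t$ has Lebesgue measure at most $2\delta$.

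By Fubini's theorem, a.s.\ this holds for almost every $t$ and all sufficiently small $\delta$. The mass distribution principle \cite{Fa}, applied to the image of Lebesgue measure, shows that the dimension is at least $1/(\gamma\gamma')$. Letting $\gamma\gamma'$ decrease to $2^{-D}$ completes the proof. \hfill$\square$

\end{document}
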